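\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The critical nucleus and the surface tension from a frozen pinning field: exact shape dependence and finite-size bias}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine what the frozen pinning field method measures in the two-dimensional Ising model, and we remove its leading systematic error. In this method a bubble of size $R$ is thermalized inside a frozen metastable configuration, and the surface tension is read from the size at which the bubble turns to the stable phase. For every temperature below $T_c$, and for a class of convex bubbles that includes discs and polygons, we prove that the change occurs at a free energy difference $\lambda/R+AR^{-5/3}+o(R^{-5/3})$. Here $\lambda$ is the anisotropic Cheeger constant of the bubble, and $A$ is given explicitly by the interface stiffness and the first zero of the Airy function. Because of the second term, the original method overestimates the surface tension by an amount of order $h^{2/3}$ in a field $h$. This term cancels when a square and a rectangle are compared, so that two measurements at one field give the critical nucleus and the nucleation barrier with relative error $o(h^{2/3})$. Our results are analytic, and asymptotic for small field.
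\end{abstract}

\maketitle

\section{Introduction}

A metastable phase survives until a large enough droplet of the stable phase appears in it. The size of this critical nucleus, and the barrier to forming it, are fixed by the {\it surface tension} between the two phases. Since the nucleus is both rare and unstable, these quantities are hard to measure directly.

Binder's method~\cite{binder} extracts the tension from the distribution of the order parameter at coexistence, and needs an extrapolation to infinite volume. Cammarota and Cavagna~\cite{CC}, adapting an idea of Bouchaud and Biroli~\cite{BB}, proposed a static measurement away from coexistence, the frozen pinning field (FPF) method. A metastable configuration is frozen outside a bubble, and one looks for the size $R_c$ at which the bubble prefers the stable phase. For a disc they equate volume gain and surface cost, and obtain $\sigma=R_c\,\delta f/2$, where $\delta f$ is the bulk free energy difference. In the Ising model their values, multiplied by a lattice factor $\pi/4$, exceed Onsager's by 5--10\%. They ascribe the excess to the thickness of the interface, and leave open the role of the shape of the bubble.

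More is known when the frozen spins are all equal and the bubble is a square. Schonmann and Shlosman~\cite{SS96} proved the leading $1/R$ law for the transition field, and Koteck\'y and Medved'~\cite{KM} added error bounds, which do not reach the next term. The same problem appears in capillary condensation. There, scaling arguments~\cite{albano,parry} predict that a wetting layer corrects the Kelvin equation of a slit by a term $R^{-5/3}$. This exponent has been observed numerically in a square~\cite{zuba}, and wetting-layer corrections for finite slits have recently been studied in Ref.~\onlinecite{mali}.

The layer itself is well understood on a flat wall. Airy functions describe it in solid-on-solid models~\cite{AS}, and they also describe a Brownian path near a curved barrier~\cite{FS}. For the Ising interface on a wall parallel to a lattice axis, the width of the layer was found by Ganguly and Gheissari~\cite{GG}, and its scaling limit by Ioffe, Ott, Shlosman and Velenik~\cite{IOSV}. Recent work treats a solid-on-solid line in a wedge~\cite{DLZ}, and locates the appearance of a macroscopic level line of the discrete Gaussian model within a relative window $R^{-1/2+o(1)}$~\cite{CL}. To our knowledge the second term of the transition field has not been established for the Ising model, even in the square with uniform boundary spins.

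In this work we prove that term, with its exact amplitude, for general convex bubbles and for the random frozen surrounding that the FPF method actually uses. The main idea is that such a surrounding acts as a hard wall. It is no worse for the droplet than a uniform wall, by monotonicity. It is no better, because averaging over the frozen spins gives back a droplet of the unconstrained system. The cost of confining the interface can then be computed on short stretches, where the interface is Brownian.

In Sec.~\ref{method} we define the method and state the result. In Sec.~\ref{meta} we deal with the metastable phase and reduce the frozen wall to a sum over contours. In Sec.~\ref{wall} we compute the weight of a stretch of interface, and in Sec.~\ref{drop} we assemble the stretches and complete the proof. In Sec.~\ref{shape} we discuss the shape of the bubble, compare with Ref.~\onlinecite{CC}, and give the corrected method.

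\section{The Frozen Pinning Field method}\label{method}

We consider the Ising model on the square lattice,
\begin{equation}
H=-\sum_{\langle i,j\rangle}S_iS_j-h\sum_iS_i\ ,
\end{equation}
with $h\ge0$ and $0<T=1/\beta<T_c$. We set $\delta f=2mh$, where $m$ is the spontaneous magnetization. The zero-field surface tension $\sigma(\theta)$ is analytic, and the stiffness $\Gamma=\sigma+\sigma''$ is positive~\cite{CIV}. We extend $\sigma$ to a norm on vectors, and write $\sigma(\gamma)$ for the length of a curve $\gamma$ in this norm. By the symmetry of the lattice, $\theta$ may refer to the tangent or to the normal.

In nucleation theory a droplet $Q$ of area $|Q|$ costs $\sigma(\partial Q)-\delta f|Q|$. The critical nucleus is $W/\delta f$, where $W=\{t:\ t\cdot z\le\sigma(z)\ \text{for all }z\}$ is the Wulff shape. The barrier is $|W|/\delta f$, and it is known to govern the lifetime of the metastable phase~\cite{SS98}.

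The bubble is the set $\Lambda$ of sites in $D_R=RD$, where $D$ is a convex body. It lies in a square $\Omega$ of side $O(R)$, with minus spins outside. Contours are drawn on the dual lattice, and where four edges meet we pair north with west and south with east. A contour is {\it large} if its diameter exceeds a cutoff $\ell$, with $\ln^2R\le\ell\le R^{1/10}$. We call ${\cal M}$ the event that there is no large contour. As usual~\cite{SS98}, the metastable phase is the Gibbs measure in $\Omega$, at field $h$, conditioned on ${\cal M}$. We draw a configuration from it, freeze its part $\eta$ outside $\Lambda$, and thermalize $\Lambda$ with no constraint.

The first droplet to become favourable inside $D$ is the one with the smallest ratio of cost to area,
\begin{equation}
\lambda=\min_{Q\subset D}\frac{\sigma(\partial Q)}{|Q|}\ .
\end{equation}
This is the anisotropic Cheeger problem, solved by Kawohl and Novaga~\cite{KN}. Let $D_0=\{z:\ z+W/\lambda\subset D\}$. Then $\lambda$ is the unique solution of
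\begin{equation}
|D_0|=|W|/\lambda^2\ ,
\label{cheeger}
\end{equation}
and the unique minimizer is $C=D_0+W/\lambda$. Its boundary has bounded curvature $\kappa$, and
\begin{equation}
p=\lambda-\Gamma\kappa\ge0\ ,
\end{equation}
with $p=0$ on the free arcs, where $\partial C$ leaves $\partial D$. We assume that $\partial C$ consists of finitely many arcs, each of them either free or contained in $\partial D$ with continuous curvature. This holds for polygons and, since $\sigma$ is analytic, for discs.

The quantity $p$ is the net pressure pushing the interface against the wall. A Brownian line of stiffness $\Gamma$ under this pressure has free energy per unit length~\cite{AS}
\begin{equation}
\psi(p,\Gamma)=a_1\left(\frac{T^2p^2}{2\Gamma}\right)^{1/3},
\end{equation}
where $-a_1=-2.338\ldots$ is the first zero of the Airy function. We define
\begin{equation}
\Psi=\oint_{\partial C}\psi(p,\Gamma)\,ds\ .
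\end{equation}

Fix $0<a<|C|$. We say that the bubble is in the stable phase if some contour encloses an area at least $aR^2$. Let $P_s(\eta)$ be the probability of this event, and $\overline{P_s}$ its average over $\eta$. Our main result is the following.

{\it For every $\zeta>0$ there is $c>0$ such that, for all large $R$,}
\begin{align}
\overline{P_s}&\le e^{-cR^{1/3}} &&\text{\it if}\quad \delta f\le\frac\lambda R+\left(\frac{\Psi}{|C|}-\zeta\right)R^{-5/3}\ ,\label{mainA}\\
P_s(\eta)&\ge1-e^{-cR^{1/3}}\ \text{\it for every }\eta &&\text{\it if}\quad \delta f\ge\frac\lambda R+\left(\frac{\Psi}{|C|}+\zeta\right)R^{-5/3}\ .\label{mainB}
\end{align}

The point where the two phases are equally likely therefore obeys
\begin{equation}
\delta f=\frac{\lambda}{R_c}+\frac{\Psi}{|C|}\,R_c^{-5/3}+o(R_c^{-5/3})\ ,
\label{law}
\end{equation}
whatever the choice of $a$, $\ell$ and $\Omega$.

In the proof we write $C_R=RC$ and $\lambda_R=\lambda/R$. The letters $K$ and $c$ denote positive constants, independent of $R$, which may change from line to line.

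\section{The metastable phase and the frozen wall}\label{meta}

Let $V$ be either $\Omega$ or $\Lambda$, with minus spins outside, and let $M$ be its total magnetization. We write $E$ for the average at {\it zero} field, and insert the field, $h\le K/R$, through the factor $e^{\beta hM}$.

We use the random-cluster representation and its standard properties: duality, the FKG inequality, comparison of boundary conditions and finite energy~\cite{grimmett}. On a subgraph $G$ of the dual lattice, $\phi_G$ gives weight $\mu^{|\omega|}2^{k(\omega)}$ to a set $\omega$ of open edges with $k(\omega)$ clusters, where $\mu=2/(e^{2\beta}-1)$. It is dominated by its infinite-volume limit $\phi$, which is subcritical. If $|{\cal C}_x|$ is the number of edges in the cluster of $x$, then~\cite{CIV,hutchcroft}
\begin{equation}
\phi(x\leftrightarrow y)\le e^{-\beta\sigma(y-x)}\ ,\qquad \phi(|{\cal C}_x|\ge k)\le Ke^{-ck}\ .
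\label{decay}
\end{equation}
The clusters on the original lattice, which carry the spins, will be called {\it spin clusters}. By weak mixing~\cite{alexander}, the spin cluster of a site reaches distance $\ell$ with probability $m+O(e^{-c\ell})$, whatever the bonds outside the box of radius $5\ell$ around the site.

{\it Weights of lines.} A line $\gamma$ is a contour or a portion of a contour, and $|\gamma|$ is its number of edges. Let $\Delta(\gamma)$ contain the edges of $\gamma$ and, at each inner vertex where $\gamma$ does not make one of the two paired turns, the two other edges. Following Pfister and Velenik~\cite{PV}, we set
\begin{equation}
q_G(\gamma)=e^{-2\beta|\gamma|}\,\frac{Z_{G\setminus\Delta(\gamma)}}{Z_G}\ ,\qquad Z_G=\sum_{F\subset G\ {\rm even}}e^{-2\beta|F|}\ .
\end{equation}
The probability that $\gamma_1,\gamma_2,\dots$ are all contours is $q_G(\gamma_1)\,q_{G\setminus\Delta(\gamma_1)}(\gamma_2)\cdots$. Since $Z_G$ increases with $G$, the same product is an upper bound on the weight of a line cut into portions $\gamma_1,\gamma_2,\dots$. A bound that is uniform in $G$ can thus be applied to one factor after the other, starting from the last.

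For any $f\ge0$ and any $G$ we have
\begin{equation}
\sum_{\gamma:\,x\to y}q_G(\gamma)f(\gamma)\le K\,\phi\Big[\max_{\gamma:\,x\to y\ {\rm open}}f(\gamma)\Big]\ ,
\label{key}
\end{equation}
where an empty maximum is zero. To see this, write the left side as a sum over $\gamma$ and over even subgraphs of $G\setminus\Delta(\gamma)$. Their union $F$ has odd vertices $x$ and $y$ (none if $x=y$). By the pairing rule, $F$ determines $\gamma$ up to the choice of its first edge and of the visit to $y$ at which it stops. Now we use the coupling of Ref.~\onlinecite{GJ}. If $x\leftrightarrow y$ in $\omega$, the number of such $F\subset\omega$ equals the number of even subgraphs, which is proportional to $2^{|\omega|+k(\omega)}$. Moreover $\sum_{\omega\supset F}(\mu/2)^{|\omega|}\propto e^{-2\beta|F|}$. Hence the weight $e^{-2\beta|F|}/Z_G$ is obtained by drawing $\omega$ from $\phi_G$ and then $F$ uniformly in $\omega$. Finally, the maximum in (\ref{key}) increases with $\omega$, so $\phi_G$ may be replaced by $\phi$.

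{\it The field in a phase without large contours.} Let $V'\subset V$ have plus spins outside, let $\epsilon_i=\pm1$, and let $N_\ell$ be the number of sites of $V'$ within $10\ell$ of its complement. We need the following estimate, of a kind familiar from Ref.~\onlinecite{IS}:
\begin{equation}
E^+_{V'}\Big[e^{\beta h\sum\epsilon_iS_i};{\cal M}\Big]\le\exp\Big(\beta hm\sum\epsilon_i+K\ell^2+KhN_\ell\Big)\ .
\label{restricted}
\end{equation}
Put $\tilde S_i=1$ if the spin cluster of $i$ reaches distance $\ell$, and $\tilde S_i=S_i$ otherwise. On ${\cal M}$ we have $\tilde S=S$, since a minus cluster of that size is surrounded by a large contour. Discard the $N_\ell$ boundary sites, and divide the others into $k=O(\ell^2)$ sublattices of spacing about $11\ell$. Given the other variables of its sublattice, $\tilde S_i$ has mean $m+O(e^{-c\ell})$. By Hoeffding's inequality, the conditional mean of $e^{\beta hk\epsilon_i\tilde S_i}$ is then at most $\exp[\beta hk(\epsilon_im+Ke^{-c\ell})+(\beta hk)^2/2]$. H\"older's inequality over the sublattices gives (\ref{restricted}), because $h^2k|V|\le K\ell^2$.

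Suppose now that the large contours are $\gamma_1,\dots,\gamma_j$, and let $\epsilon$ be the configuration having only these contours. The spins $\epsilon_iS_i$ have no large contour. They equal $+1$ on the sites bordering the sets $\Delta(\gamma_i)$, since a small contour cannot surround a large one. So (\ref{restricted}) applies on the remaining sites. If $A(\gamma)$ is the enclosed area, then $\sum\epsilon_i\le-|V|+2\sum A(\gamma_i)$, and each large contour carries a factor at most
\begin{equation}
F_h(\gamma)=\exp\big(\beta\,\delta f\,A(\gamma)+Kh\ell^2|\gamma|\big)\ .
\end{equation}
For a class ${\cal A}$ of large contours, let $\Xi({\cal A})=\sup_G\sum_{\gamma\in{\cal A}}q_G(\gamma)F_h(\gamma)$. Summing over families of contours we get
\begin{equation}
E\big[e^{\beta h(M+m|V|)};\ \text{all large contours are in }{\cal A}\big]\le e^{K\ell^2+\Xi({\cal A})}\ .
\label{gas}
\end{equation}
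If one contour is required to lie in a subclass ${\cal A}'$, the bound acquires a factor $\Xi({\cal A}')$.

In the other direction, (\ref{decay}) and (\ref{key}) show that ${\cal M}$ fails with probability at most $R^Ke^{-c\ell}$ at zero field. Weak mixing and Jensen's inequality then give
\begin{equation}
E\big[e^{\beta h(M+m|V|)};{\cal M}\big]\ge e^{-K\ell}\ .
\label{jensen}
\end{equation}

{\it The frozen wall.} From now on ${\cal A}$ is the class of large contours lying within distance $\ell+3$ of $D_R$, and ${\cal A}_s$ is the subclass with $A(\gamma)\ge aR^2$. Let $P_h$ be the unconditioned Gibbs measure in $\Omega$. The law of $\eta$ is at most $P_h(\eta)/P_h({\cal M})$, and it is supported on restrictions of configurations in ${\cal M}$. For such an $\eta$, all large contours are in ${\cal A}$ however the bubble is filled. Indeed, a contour through a more distant point closes before it reaches $\Lambda$. Since $P_s(\eta)$ is a conditional probability of $P_h$, Eqs.~(\ref{gas}) and (\ref{jensen}) give
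\begin{equation}
\overline{P_s}\le e^{K\ell^2}\,\Xi({\cal A}_s)\,e^{\Xi({\cal A})}\ .
\label{frozenA}
\end{equation}

With our pairing rule, contours bound the domains of equal spins on the lattice with one diagonal added. Being in the stable phase is therefore an increasing event, and $P_s(\eta)$ increases with $\eta$ and with $h$. Comparing with $\eta\equiv-1$ we obtain
\begin{equation}
1-P_s(\eta)\le\frac{e^{K\ell^2+\Xi({\cal A}\setminus{\cal A}_s)}}{{\cal Z}}\ ,\qquad {\cal Z}=E_\Lambda\big[e^{\beta h(M+m|\Lambda|)}\big]\ .
\label{frozenB}
\end{equation}
The random environment has now disappeared. We are left with bounding $\Xi$ from above and ${\cal Z}$ from below, up to factors $e^{o(R^{1/3})}$.

\section{The interface along the wall}\label{wall}

Let ${\bf c}(s)$ run counterclockwise along $\partial C_R$ at unit speed, with tangent ${\bf e}$ and inward normal $\nu$. Put ${\bf t}=\nabla\sigma({\bf e})$, so that ${\bf t}\cdot{\bf e}=\sigma({\bf e})$ and ${\bf t}'=\Gamma\kappa\nu$. In this section and the next, $\kappa$, $p=\lambda_R-\Gamma\kappa$ and $\psi$ refer to $C_R$, so that $\oint\psi\,ds=\Psi R^{1/3}$.

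{\it Coordinates.} The measure $p\,ds$ is proportional to the arclength of $\partial D_0$ at equal normal. Since $D_0$ has an interior, its normals are not confined to a closed half circle. We can thus choose finitely many points, near which $p$ is continuous and positive, whose successive normals differ by less than $\pi$. Between two of them we let ${\bf v}$ be the bisector of their normals, and near each of them we interpolate smoothly. This gives a field ${\bf v}(s)$, depending only on $s/R$, with $\alpha={\bf v}\cdot\nu\ge c$.

We also fix a continuous function $\hat\psi\ge0$, equal to $R^{-2/3}$ times a function of $s/R$. We require that it be supported where $p$ is continuous and positive, and that $\hat\psi<\psi$ on its support. Its integral can be as close to $\Psi R^{1/3}$ as we wish, in relative terms. Let $I$ be the union of the supports of ${\bf v}'$ and $\hat\psi$. Then $p\ge c/R$ within distance $cR$ of $I$.

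For small $\varepsilon$, the formula $z={\bf c}(s)+u{\bf v}(s)$ defines coordinates for $|u|\le2\varepsilon R$. The area element is $(\alpha+bu)\,ds\,du$, where $b={\bf v}'\times{\bf v}=O(1/R)$. We call the region $|u|\le\varepsilon R$ the {\it tube}. To a path we assign the action
\begin{equation}
{\cal S}(\gamma)=\int_\gamma({\bf t}\cdot dz-\Phi\,ds)\ ,\qquad \Phi=p\alpha u+\tfrac12\lambda_Rbu^2\ .
\label{action}
\end{equation}
This is a calibration, in the sense of the calculus of variations. An integration by parts gives
\begin{equation}
{\cal S}(\gamma)=\int_\gamma\sigma({\bf e})\,ds+\big[u\,{\bf t}\cdot{\bf v}\big]_x^y-\lambda_R\int_\gamma\big(\alpha u+\tfrac12bu^2\big)ds
\label{action2}
\end{equation}
for a path from $x$ to $y$. As $\sigma(\partial C_R)=\lambda_R|C_R|$, it follows that {\it on a closed path ${\cal S}$ is $\lambda_R$ times the signed enclosed area}.

Where $p>0$, the tangent to $C_R$ supports $D_R$, so points within $\ell+3$ of $D_R$ have $u\ge-K\ell$. For small $\varepsilon$, all such points of the tube therefore satisfy $\Phi\ge-K\ell/R$. This includes the free arcs, where $\Phi=0$ because ${\bf v}$ is constant.

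We use the scales
\begin{equation}
\xi=R^{1/100},\qquad n=\xi R^{2/3},\qquad \rho=\xi^3R^{1/3},\qquad w=R^{1/4}.
\end{equation}
They satisfy $n^3/R^2=\xi^3$, $n\rho/R=\xi^4$, $\rho^2/n=\xi^5$ and $nw/R\to0$. The aim of this section is to prove that, uniformly in $G$, $x$ and $y$,
\begin{equation}
\sum_{\gamma:\,x\to y}q_G(\gamma)\,e^{\beta{\cal S}(\gamma)}\le R^K\exp\Big(-\beta\int_{s(x)}^{s(y)}\hat\psi\,ds\Big)\ .
\label{piece}
\end{equation}
The sum is over lines with $n\le|\gamma|\le2n$ that lie in the tube and within $\ell+3$ of $D_R$. The integral is $O(\xi)$, so terms of size $e^{-c\xi^5}$ are negligible. A subscript $0$ will denote values at $x$. We say that $x$ is {\it near} $I$ if $s_0$ is within a large multiple of $n$ from $I$.

{\it Atypical lines.} If $|y-x|\le c_1n$, then ${\cal S}\le Kc_1n+o(n)$. For small $c_1$, Eqs.~(\ref{decay}) and (\ref{key}) bound the sum by $e^{-cn}$. So let $|y-x|>c_1n$.

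Let $d$ be the largest distance of $\gamma$ from the straight line through $x$ and $y$. Closing $\gamma$ by the chord $[x,y]$, we find ${\cal S}(\gamma)\le{\cal S}([x,y])+2n\lambda_Rd$. Since $\Gamma>0$, the vertex $z$ at distance $d$ satisfies $\sigma(z-x)+\sigma(y-z)\ge\sigma(y-x)+cd^2/n$. We cut $\gamma$ at $z$ and use (\ref{decay}) and (\ref{key}) on both parts. The lines with $j\le d<j+1$ then contribute at most
\begin{equation}
R^K\exp\big\{\beta{\cal S}([x,y])-\beta\sigma(y-x)+K\xi^3-cj^2/n\big\}\ .
\end{equation}

Let $\vartheta$ be the angle between $y-x$ and ${\bf e}_0$. On the chord we have $\int{\bf t}\cdot dz\le\sigma(y-x)$, with a deficit at least $cn\vartheta^2$ if $\vartheta\ge\rho/n$. If $\vartheta$ is below a small fixed angle, then $ds>0$ on the chord and $-\int\Phi\,ds\le o(1)$. Otherwise $|\int\Phi\,ds|\le K\varepsilon n$, which the deficit absorbs for small $\varepsilon$. Hence the lines with $d\ge\rho$ or $\vartheta\ge\rho/n$ contribute at most $e^{-c\xi^5}$. The same holds if $x$ is near $I$ and $u_0>\xi\rho$, since then $\int\Phi\,ds\ge c\xi^5$.

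The remaining lines stay within $K\rho$ of the straight line through $x$ parallel to ${\bf e}_0$. For them, either $|u_0|\le\xi\rho$, or else $x$ is not near $I$ and ${\bf v}$ is constant along the line.

{\it The Brownian description.} Here we use the Ornstein--Zernike representation of a long cluster as a chain of independent beads. A bead is a finite connected graph with an entry and an exit vertex. There are a probability measure $P$ on inner beads, and measures $P_L$, $P_R$ on end beads, such that
\begin{equation}
e^{\beta{\bf t}_0\cdot(y-x)}\phi[f({\cal C}_x);x\leftrightarrow y]=\sum_{k\ge0}(P_L\otimes P^{k}\otimes P_R)[f;\text{ the chain ends at }y]+O\big(e^{-c|y-x|}\sup|f|\big)
\label{OZ}
\end{equation}
for bounded $f$ and for $y-x$ in a fixed cone around ${\bf e}_0$. The diameters of the beads have exponential tails, and the masses of $P_L$ and $P_R$ are bounded above and below. An inner bead lies in the cone ${\bf t}_0\cdot z\ge c|z|$ seen from its entry, and in the opposite cone seen from its exit. Its mean displacement is $\bar X{\bf e}_0$, with $\bar X\ge c$, and its transverse variance is $\bar X/\beta\Gamma_0$. The constants are uniform in the direction.

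The decomposition, its uniformity and the variance are due to Campanino, Ioffe and Velenik~\cite{CIV}. The beads are made independent by the construction of Ott and Velenik~\cite{OV}, which applies in any direction. Equation (\ref{OZ}) is displayed for an axis in Theorem 2.1 of Ref.~\onlinecite{IOVW}; see Ref.~\onlinecite{AOV} for the construction in a general direction.

Let $(X,Y)$ be the components of $z-x$ along ${\bf e}_0$ and $\nu_0$. Only chains with $k\le Kn$ matter. By the strong approximation theorem~\cite{KMT}, we can couple the beads to a two-sided Brownian motion $B$, of variance $1/\beta\Gamma_0$ per unit length, so that the following hold outside a set of measure $e^{-cR^{1/10}}$:
\begin{itemize}
\item all beads have diameter at most $R^{1/10}$;
\item the $k$-th junction has $|X-k\bar X|\le R^{2/5}$ and $|Y-B(k\bar X)|\le KR^{1/10}$;
\item $B$ varies by at most $w$ on intervals of length $R^{2/5}$.
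\end{itemize}
The bound on $X$ is Bernstein's inequality, and the last one is the Gaussian tail. On this {\it good set} every point of the chain has $Y=B(X)+O(w)$.

Put $r=s-s_0$, $L=s(y)-s_0$ and $g(r)=\nu_0\cdot({\bf c}(s)-{\bf c}(s_0))$. On the remaining lines, $X=r+O(\rho)$ and $Y=g(r)+\alpha_0(u-u_0)+O(\xi^5)$. Since $\rho\ll R^{2/5}$, on the good set we have
\begin{equation}
\alpha_0(u-u_0)=U(r)+O(w)\ ,\qquad U=B-g\ ,\qquad |U|\le K\rho\ .
\label{graph}
\end{equation}
We insert this in (\ref{action2}), together with
\begin{equation}
\sigma({\bf e})-{\bf t}_0\cdot{\bf e}=\tfrac12\Gamma_0g'^2+O(n^3/R^3)\ ,\qquad ({\bf t}-{\bf t}_0)\cdot{\bf v}_0=\Gamma_0\alpha_0g'+O(n^2/R^2)\ .
\end{equation}
The terms proportional to $u_0$ combine into $-u_0\int p\alpha\,dr$, exactly so if ${\bf v}$ is constant. The integral of a function of $r$ along $\gamma$ depends only on the endpoints, so overhangs do not matter. We find
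\begin{equation}
{\cal S}(\gamma)-{\bf t}_0\cdot(y-x)=\frac{\Gamma_0}2\int_0^Lg'^2dr+\Gamma_0g'(L)U(L)-\lambda_R\int_0^LU\,dr-u_0\int_0^Lp\alpha\,dr+o(1)\ .
\label{gauss}
\end{equation}
The largest error is $O(nw/R)$, and the formula holds for any such path with $O(n)$ edges. Even off the good set, (\ref{action2}) bounds the left side from above by $K\xi^5$. The bad set, whose measure is $e^{-c\xi^{10}}$, is thus negligible, and so is the error in (\ref{OZ}).

By the Cameron--Martin formula, we may treat $U$ itself as a Brownian motion, at the price of the factor
\begin{equation}
\exp\Big\{-\beta\Gamma_0\Big[g'(L)U(L)-\int_0^Lg''U\,dr+\tfrac12\int_0^Lg'^2dr\Big]\Big\}\ .
\end{equation}
This cancels the first two terms of (\ref{gauss}). As $\lambda_R-\Gamma_0g''=p+O(n/R^2)$, the weight of a Brownian path $U$ is finally
\begin{equation}
\exp\Big\{-\beta\int_0^Lp\,(U+\alpha u_0)\,dr+o(1)\Big\}\ .
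\label{weight}
\end{equation}

{\it The Airy bound.} If $|u_0|>\xi\rho$, then $\hat\psi=0$ along the line. Moreover, either $U+\alpha u_0>0$ throughout, or the line has $u<-c\xi\rho$, which forces $p=0$. In both cases (\ref{weight}) is at most $e^{o(1)}$.

If $|u_0|\le\xi\rho$, we may replace $U+\alpha u_0$ by ${\cal H}=U+\alpha_0u_0$. The wall imposes ${\cal H}\ge-Kw$ wherever $p>0$. Thus (\ref{weight}) is again at most $e^{o(1)}$, which suffices when $x$ is not near $I$.

Near $I$, the constraint holds on all of $[0,L]$. We shift ${\cal H}$ by $Kw$ and replace $p$ by its minimum $p_-$ on this interval. The Feynman--Kac formula then leads to the operator
\begin{equation}
-\frac1{2\beta\Gamma_0}\frac{d^2}{d{\cal H}^2}+\beta p_-{\cal H}
\label{airy}
\end{equation}
on the half line, with a Dirichlet condition at $0$. Its lowest eigenvalue is $\beta\psi(p_-,\Gamma_0)$. After scaling it becomes the Airy operator, whose semigroup at unit time maps $L^\infty$ to $L^2$ and $L^2$ to $L^\infty$. The average of (\ref{weight}) is therefore at most $Ke^{-\beta\psi(p_-,\Gamma_0)L}$, for every starting height. For large $R$ we have $\psi(p_-,\Gamma_0)\ge\hat\psi$ on the interval. Applying (\ref{key}) and (\ref{OZ}), where the sum over $k$ costs only a power of $R$, we obtain (\ref{piece}).

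\section{The droplet in a field}\label{drop}

We now take $|\delta f-\lambda_R|\le KR^{-5/3}$, and define
\begin{equation}
{\cal F}=\Psi R^{1/3}-(\delta f-\lambda_R)|C|R^2\ .
\end{equation}
We will show that ${\cal F}$ is the free energy of the droplet, in the sense that
\begin{equation}
\Xi({\cal A}\setminus{\cal A}_s)\le1\ ,\qquad \Xi({\cal A}_s)\le e^{-\beta{\cal F}+o(R^{1/3})}\ ,\qquad {\cal Z}\ge e^{-\beta{\cal F}-o(R^{1/3})}\ .
\label{three}
\end{equation}

{\it The upper bounds.} Take $\varepsilon'$ small and $K_1$ large. If a contour in ${\cal A}$ has diameter below $\varepsilon'R$, or length above $K_1R$, then $\ln F_h(\gamma)$ is a small multiple of $|\gamma|$. By (\ref{decay}) and (\ref{key}), the first kind contribute at most $R^Ke^{-c\ell}$ and the second at most $e^{-cR}$. None of the first kind is in ${\cal A}_s$.

We cut every other contour into $N\le KR/n$ lines, with lengths between $n$ and $2n$. The cutting points form a polygon $\Pi$, and the number of polygons is at most $R^{KN}=e^{o(R^{1/3})}$. The contours with a given polygon have total weight $q_G$ at most $K^Ne^{-\beta\sigma(\Pi)}$. Their area exceeds that of the convex hull of $\Pi$ by at most $o(R^2)$.

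For a closed curve in $D$, the $\sigma$-length is at least $\lambda$ times the area of the convex hull. Unless the curve is a point, equality requires that the hull be $C$. Since $\sigma$ is strictly convex, it also requires that the curve be $\partial C$ run once. The rescaled polygons $\Pi/R$ have bounded length and diameter at least $\varepsilon'/2$, so their limits form a compact family. Hence the contours that leave the tube, or do not wind once around it, contribute at most $e^{-cR}$.

Those that remain have $A(\gamma)=(|C|+O(\varepsilon))R^2$. For small $\varepsilon$ they belong to ${\cal A}_s$, which proves the first inequality in (\ref{three}). For them $\lambda_RA(\gamma)$ is the sum of the actions of the $N$ lines. Applying (\ref{piece}) to each line,
\begin{equation}
T\ln\Xi({\cal A}_s)\le(\delta f-\lambda_R)|C|R^2-\oint\hat\psi\,ds+K\varepsilon R^{1/3}+o(R^{1/3})\ .
\end{equation}
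We let $\varepsilon\to0$ and then $\hat\psi\to\psi$. This gives the second inequality.

{\it The lower bound.} Let $\phi_\Lambda$ be the measure $\phi_G$ on the dual graph of the bubble. Suppose that ${\cal C}$ is one of its clusters, that it has $O(R)$ edges, and that it encloses a face $Q({\cal C})$ containing a fixed inner point of $C_R$. The sites on the rim of this face belong to one spin cluster, which is plus with probability $1/2$. In that case the mean spin in the face is at least $m$. Elsewhere it is at least $-m-Ke^{-c\ell}$, except within $10\ell$ of ${\cal C}$ or of the wall. By Jensen's inequality,
\begin{equation}
{\cal Z}\ge\frac12\sum_{\cal C}\phi_\Lambda({\cal C}\text{ is a cluster})\,e^{\beta\delta f|Q({\cal C})|-K\ell^2}\ ,
\label{low}
\end{equation}
for any family of such clusters through a fixed vertex. We construct the family one stretch at a time.

Remove an arc of length $R^{3/10}$ from $\partial C_R$, and divide the rest into $N$ arcs $[s_i,s_{i+1}]$ with lengths between $n$ and $2n$. Start from a vertex $x_i$ with $s=s_i+O(w)$ and $u=R^{1/3}+O(w)$. In (\ref{OZ}) keep one left and one right end bead, of bounded size and with weights at least $c$. Stop the chain when it first passes $s_{i+1}$. With $L=s_{i+1}-s(x_i)$, keep the Brownian paths such that
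\begin{equation}
Kw\le{\cal H}\le\rho\ \text{ on }[0,L]\ ,\qquad |{\cal H}(L)-\alpha_0R^{1/3}|\le w\ .
\label{event}
\end{equation}
On the good set, the chain ${\cal C}_i$ obeys (\ref{graph}) and lies in $w\le u\le K\rho$, hence inside the bubble. It ends at a vertex with $s=s_{i+1}+O(w)$ and $u=R^{1/3}+O(w)$, where the constants do not depend on those at the start. By (\ref{decay}) and (\ref{OZ}), we can discard the chains with more than $Kn$ edges at a cost $e^{-cn}$. Then (\ref{gauss}) and (\ref{weight}) apply to any simple path $\gamma_i$ joining the two ends of ${\cal C}_i$.

We replace $p$ in (\ref{weight}) by the constant $p_i=\varepsilon/R+\sup p$, with the supremum taken along the stretch. Since $L\gg R^{2/3}$, the ground state of (\ref{airy}), now with $p_i$, dominates. Between heights of order $R^{1/3}$ its kernel is therefore at least $cR^{-1/3}e^{-\beta\psi(p_i,\Gamma_0)L}$. The restriction ${\cal H}\le\rho$ removes at most $e^{-c\xi^5}$. There are only $O(w^2)$ possible endpoints, so for one of them, $y_i$, we have
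\begin{equation}
\sum_{{\cal C}_i}\phi({\cal C}_i\text{ is a cluster})\,e^{\beta{\cal S}(\gamma_i)}\ge R^{-K}e^{-\beta\psi(p_i,\Gamma_0)L}\ .
\label{lowpiece}
\end{equation}

We take $x_{i+1}$ at a large fixed distance from $y_i$ in the direction ${\bf e}$, and repeat. By the cone property, consecutive chains have no common vertex, and the other pairs are far apart. We join $y_i$ to $x_{i+1}$, and $y_N$ to $x_1$, by fixed lattice paths that follow straight segments. These links have $k=O(N+R^{3/10})=o(R^{1/3})$ edges in all. Let ${\cal C}$ be the union of the chains and the links. A given ${\cal C}$ arises in at most $2^k$ ways.

For a connected graph with $|{\cal C}|$ edges and $v({\cal C})$ vertices, closing all its edges shows that
\begin{equation}
\phi_\Lambda({\cal C}\text{ is a cluster})=\mu^{|{\cal C}|}\,2^{1-v({\cal C})}\,\phi_\Lambda(\text{all edges touching }{\cal C}\text{ are closed})\ ,
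\end{equation}
and likewise for $\phi$. The last event is decreasing. Domination by $\phi$, the FKG inequality and finite energy thus give
\begin{equation}
\phi_\Lambda({\cal C}\text{ is a cluster})\ge c^k\prod_i\phi({\cal C}_i\text{ is a cluster})\ .
\label{glue}
\end{equation}

The paths $\gamma_i$ and the links form a closed path of length $O(R)$ that winds once around the tube. On each line of constant $s$, the points of ${\cal C}$ are within $O(w)$ of each other. This follows from (\ref{graph}) and, near the links, from the fact that all of them have $u=R^{1/3}+O(w)$. The face $Q({\cal C})$ contains everything farther inward, so (\ref{action2}) gives
\begin{equation}
\lambda_R|Q({\cal C})|\ge\sum_i{\cal S}(\gamma_i)-Kw-Kk\ ,\qquad |Q({\cal C})|=|C|R^2+O(\rho R)\ .
\end{equation}
We insert this, with (\ref{lowpiece}) and (\ref{glue}), in (\ref{low}). The exponents in (\ref{lowpiece}) form a Riemann sum, which gives $\Psi R^{1/3}$ when $R\to\infty$ and then $\varepsilon\to0$. All the other losses are $e^{o(R^{1/3})}$. This proves the third inequality in (\ref{three}).

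{\it End of the proof.} At the limiting fields in (\ref{mainA}) and (\ref{mainB}) we have ${\cal F}=\zeta|C|R^{1/3}$ and ${\cal F}=-\zeta|C|R^{1/3}$, respectively. Since $\ell^2=o(R^{1/3})$, both statements follow there from (\ref{frozenA}), (\ref{frozenB}) and (\ref{three}). They extend to smaller fields because the right side of (\ref{frozenA}) increases with $h$, and to larger fields because $P_s(\eta)$ does.

\section{The problem of the shape}\label{shape}

We can now say what a disc of radius $R$ measures. Let $\langle\cdot\rangle$ denote the average over $\theta$. From (\ref{cheeger}), $C$ is the whole disc exactly when $\Gamma\le2\langle\sigma\rangle$ in every direction, and then $\lambda=2\langle\sigma\rangle$. The exact Wulff shape~\cite{RW}, $\cosh\beta t_1+\cosh\beta t_2=\cosh^22\beta/\sinh2\beta$, has its smallest curvature on the axes, where $\Gamma=T\sinh\beta\sigma(0)$. The disc therefore changes phase as a whole if and only if
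\begin{equation}
T\sinh\beta\sigma(0)\le2\langle\sigma\rangle\ .
\label{whole}
\end{equation}
This fails at low temperature, where the optimal droplet leaves the wall around the four axis directions. When it holds, (\ref{law}) gives the estimator of Ref.~\onlinecite{CC} as
\begin{equation}
\frac{R_c\,\delta f}2=\langle\sigma\rangle+a_1\left(\frac{T^2}{2}\right)^{1/3}\left\langle\frac{(2\langle\sigma\rangle-\Gamma)^{2/3}}{\Gamma^{1/3}}\right\rangle R_c^{-2/3}+o(R_c^{-2/3})\ .
\label{disc}
\end{equation}
The bias is positive, as was observed. It corresponds to a layer of width $R^{1/3}$, and so it decays more slowly than the $1/R$ that a fixed interfacial thickness would produce.

At $T=0.56\,T_c$ the exact tension is $1.47$ along an axis and $1.50$ along a diagonal. Thus $\langle\sigma\rangle\simeq1.49$, while $\Gamma(0)\simeq1.81$, and (\ref{whole}) holds. This agrees with the observation in Ref.~\onlinecite{CC} that the entire disc takes part in the change. The raw value reported there for $R_c=7.83$ is $1.96$, about $30\%$ above $\langle\sigma\rangle$. The two terms of (\ref{disc}) give about $2.1$. At so small a radius this is only a check of sign and size. Note, however, that the factor $\pi/4$ used in Ref.~\onlinecite{CC} equals $\sigma(0)/\langle\sigma\rangle$ only at $T=0$, while here that ratio is $0.99$. The $5\%$ agreement with Onsager's value thus came from a compensation between this factor and the bias.

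For a square of side $R$ along the axes, (\ref{cheeger}) gives $\lambda=2\sigma(0)+|W|^{1/2}$. The total length in contact with the wall is $4|W|^{1/2}/\lambda$, and $|C|=2|W|^{1/2}/\lambda$. Hence
\begin{equation}
\delta f=\frac{\lambda}{R_c}+2a_1\left(\frac{T^2\lambda^2}{2\Gamma(0)}\right)^{1/3}R_c^{-5/3}+o(R_c^{-5/3})\ .
\end{equation}
The first term is that of Ref.~\onlinecite{SS96}. The second establishes the exponent seen in Ref.~\onlinecite{zuba}, and gives its amplitude. It also holds for uniform minus boundary spins, since (\ref{gas}) with $V=\Lambda$ and ${\cal Z}\ge e^{-K\ell}$ then replace (\ref{frozenA}).

The dependence on the shape can be used to eliminate the bias. Take a rectangle with sides $L_1$ and $L_2$ in a fixed ratio, inclined at an angle $\theta$. By the symmetry of the lattice, its four walls have the same $\sigma$ and $\Gamma$. Put $l=2\sigma/\lambda_R$ and $x_j=L_j-l$. Then (\ref{cheeger}) reads $x_1x_2=|W|/\lambda_R^2$, the contact length is $2(x_1+x_2)$, and $|C_R|=2x_1x_2+l(x_1+x_2)$. So (\ref{law}) becomes
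\begin{equation}
(\delta f-\lambda_R)\,\big[2x_1x_2+l(x_1+x_2)\big]=2(x_1+x_2)\,\psi(\delta f,\Gamma)\,[1+o(1)]\ .
\end{equation}
To first order in $\delta f/\lambda_R-1=O(h^{2/3})$, this is the same as
\begin{equation}
(L_1-L_*)(L_2-L_*)=\frac{|W|}{\delta f^2}\,[1+o(h^{2/3})]\ ,\qquad L_*=\frac{2\,[\sigma+\psi(\delta f,\Gamma)]}{\delta f}\ .
\label{rect}
\end{equation}
The whole bias is now in $L_*$, as in Derjaguin's correction for a slit~\cite{parry,mali}, and $L_*$ does not depend on the ratio of the sides.

The corrected method consists of two FPF measurements at the same field and inclination. One finds the critical side $L_0$ of a square, and the critical sides $L_1$, $L_2$ of a rectangle with a fixed ratio, say $L_2=2L_1$. Eliminating $L_*$ from (\ref{rect}), we obtain
\begin{equation}
\hat L\equiv\frac{(L_0-L_1)(L_2-L_0)}{L_1+L_2-2L_0}=\frac{|W|^{1/2}}{\delta f}\,[1+o(h^{2/3})]\ .
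\label{estimator}
\end{equation}
The denominator is of order $1/h$, so the elimination does not change the order of the error. Therefore {\it $\hat L^2$ is the area of the critical nucleus, and $\delta f\,\hat L^2$ is the nucleation barrier, both with relative error $o(h^{2/3})$}. No knowledge of the stiffness, of the lattice factors or of the equilibrium shape is required. The formula is also unchanged if a constant is added to all three lengths, so it does not depend on where exactly one places the wall.

The same data give the tension in each direction. Let $\sigma_h=\delta f(L_0-\hat L)/2$. By (\ref{rect}), $\sigma_h=\sigma(\theta)+\psi(\delta f,\Gamma(\theta))+o(h^{2/3})$. Since $\psi\propto h^{2/3}$, a second field gives
\begin{equation}
\sigma(\theta)=\tfrac13\big(4\sigma_{h/8}-\sigma_h\big)+o(h^{2/3})\ ,
\end{equation}
and the difference $\sigma_h-\sigma_{h/8}$ gives the stiffness to leading order.

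\section{Conclusions}

We proved a two-term law for the critical size of a bubble in a frozen metastable surrounding, in the two-dimensional Ising model at every temperature below $T_c$. To this order the random pinning field is equivalent to a uniform wall. The first term is the Cheeger constant of the bubble, which answers the question of the shape for the convex bubbles considered. The second is the free energy of the interface confined by the wall. It biases the original FPF estimate by an amount of order $h^{2/3}$, and it cancels in the estimator (\ref{estimator}).

The result has limits. We have no rate for the remainder in (\ref{law}), and we did not test the corrected method numerically. Studies of slits~\cite{carlon} show that the $R^{-5/3}$ regime can set in slowly, so the practical gain at small sizes remains to be measured. Nor have we addressed the time needed to thermalize the bubble. Finally, the proof relies on monotonicity and on the interface being a line. It does not cover three dimensions, or the liquid--crystal model also studied in Ref.~\onlinecite{CC}.

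\begin{thebibliography}{99}
\bibitem{binder} K. Binder, Phys. Rev. A {\bf 25}, 1699 (1982).
\bibitem{CC} C. Cammarota and A. Cavagna, arXiv:0706.1519 (2007).
\bibitem{BB} J.-P. Bouchaud and G. Biroli, J. Chem. Phys. {\bf 121}, 7347 (2004).
\bibitem{SS96} R. H. Schonmann and S. B. Shlosman, J. Stat. Phys. {\bf 83}, 867 (1996).
\bibitem{KM} R. Koteck\'y and I. Medved', J. Stat. Phys. {\bf 104}, 905 (2001).
\bibitem{albano} E. V. Albano, K. Binder, D. W. Heermann, and W. Paul, J. Chem. Phys. {\bf 91}, 3700 (1989).
\bibitem{parry} A. O. Parry and R. Evans, J. Phys. A {\bf 25}, 275 (1992).
\bibitem{zuba} M. Zubaszewska, A. Gendiar, and A. Drzewi\'nski, arXiv:1210.2830 (2012).
\bibitem{mali} A. Malijevsk\'y, arXiv:2610.16367 (2026).
\bibitem{AS} D. B. Abraham and E. R. Smith, J. Stat. Phys. {\bf 43}, 621 (1986).
\bibitem{FS} P. L. Ferrari and H. Spohn, Ann. Probab. {\bf 33}, 1302 (2005).
\bibitem{GG} S. Ganguly and R. Gheissari, arXiv:2004.10737 (2020).
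\bibitem{IOSV} D. Ioffe, S. Ott, S. Shlosman, and Y. Velenik, Ann. Probab. {\bf 50}, 1127 (2022).
\bibitem{DLZ} A. Dembo, E. Lubetzky, and O. Zeitouni, arXiv:2608.05262 (2026).
\bibitem{CL} J. Chen and E. Lubetzky, arXiv:2606.06612 (2026).
\bibitem{CIV} M. Campanino, D. Ioffe, and Y. Velenik, Ann. Probab. {\bf 36}, 1287 (2008), Sec. 1.2 and Theorems A--C.
\bibitem{SS98} R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. {\bf 194}, 389 (1998).
\bibitem{KN} B. Kawohl and M. Novaga, J. Convex Anal. {\bf 15}, 623 (2008).
\bibitem{grimmett} G. Grimmett, {\it The Random-Cluster Model} (Springer, Berlin, 2006).
\bibitem{hutchcroft} T. Hutchcroft, Probab. Math. Phys. {\bf 1}, 147 (2020).
\bibitem{alexander} K. S. Alexander, Probab. Theory Relat. Fields {\bf 110}, 441 (1998); Ann. Probab. {\bf 32}, 441 (2004).
\bibitem{PV} C.-E. Pfister and Y. Velenik, Commun. Math. Phys. {\bf 204}, 269 (1999).
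\bibitem{GJ} G. Grimmett and S. Janson, Electron. J. Combin. {\bf 16}, R46 (2009). Monotonicity in the random-cluster model is also used to control the interaction with a wall in Ref.~\onlinecite{IOVW}.
\bibitem{IS} D. Ioffe and R. H. Schonmann, Commun. Math. Phys. {\bf 199}, 117 (1998).
\bibitem{OV} S. Ott and Y. Velenik, Commun. Math. Phys. {\bf 362}, 55 (2018).
\bibitem{IOVW} D. Ioffe, S. Ott, Y. Velenik, and V. Wachtel, arXiv:2001.04737 (2020).
\bibitem{AOV} Y. Aoun, S. Ott, and Y. Velenik, arXiv:2112.13057.
\bibitem{KMT} J. Koml\'os, P. Major, and G. Tusn\'ady, Z. Wahrsch. Verw. Gebiete {\bf 34}, 33 (1976); for constants uniform in the step distribution, A. I. Sakhanenko, Trudy Inst. Mat. (Novosibirsk) {\bf 3}, 4 (1984). A centered walk of $k$ steps with exponential tails can be coupled to a Brownian motion so that their maximal distance exceeds $K\ln k+x$ with probability at most $Ke^{-cx}$.
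\bibitem{RW} C. Rottman and M. Wortis, Phys. Rev. B {\bf 24}, 6274 (1981).
\bibitem{carlon} E. Carlon, A. Drzewi\'nski, and J. Rogiers, Phys. Rev. B {\bf 58}, 5070 (1998).
\end{thebibliography}

\end{document}
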